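\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Cs}{C$^\ast$}
\newcommand{\rg}{{\mathrm C}_{\mathrm r}^\ast}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Completions of generalized Baumslag--Solitar groups]{A short proof of C$^*$-simplicity for completions of generalized Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukohara proved that the closures of certain generalized Baumslag--Solitar groups in the automorphism groups of their Bass--Serre trees are non-discrete \Cs-simple groups, and that their reduced group \Cs-algebras have unique KMS-weights for the modular flow. We give a short, self-contained proof of this theorem. The computations with reduced words are replaced by two lemmas on half-trees. These lemmas apply equally to graphs of abelian groups.
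\end{abstract}

\maketitle

\section{Introduction}

The left regular representation of a locally compact group $G$ gives rise to the reduced group \Cs-algebra $\rg(G)$, and a basic problem is to read the ideal structure of this algebra from the group. When $\rg(G)$ is simple, one says that $G$ is \Cs-simple. The subject began with Powers' theorem on the free group of rank two \cite{Po}. His argument was axiomatized by de la Harpe \cite{Har1}, and de la Harpe and Pr\'eaux \cite{H-P} applied it to many discrete groups acting on trees. Discrete \Cs-simple groups are now characterized by boundary actions \cite{K-K} and by Powers' averaging property \cite{Haa}, \cite{Ke}.

Much less is known for non-discrete groups. Suzuki \cite{S1}, \cite{S2} constructed examples, answering a question from \cite{Har2}, and Kamagami \cite{Ka} has recently treated the Neretin groups. Raum studied Powers' method for totally disconnected groups in \cite{R1}, and in \cite{R2} he used \cite{S1} to prove \Cs-simplicity of the relative profinite completion of $\mathrm{BS}(n,m)$ for $|n|,|m|\geq2$. Mukohara \cite[Theorem 4.3]{Mu} extended this to a class of generalized Baumslag--Solitar groups and also proved uniqueness of the KMS-weight. The purpose of this article is to give a simpler proof of Mukohara's theorem, which is stated in full as Theorem \ref{thm:main}.

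As in \cite{S2} and \cite{Mu}, we compress $\rg(G)$ by the averaging projection of a compact open subgroup $K$, and then average over elements commuting with $K$. The analysis is contained in the following criterion.

\begin{lem*}[Lemma \ref{lem:criterion}]
Let $G$ be a locally compact group with a neighborhood basis $\cK$ of $e$ consisting of compact open subgroups. Suppose that for all $K\in\cK$, all finite $F\subset G\setminus K$ and all $n\geq1$, there are a set $D=KD\subset G$ and elements $z_1,\dots,z_n$ centralizing $K$ such that $FD\cap D=\emptyset$ and the sets $z_i(G\setminus D)$ are pairwise disjoint. Then $G$ is \Cs-simple, and every KMS-weight for the modular flow is a multiple of the Plancherel weight.
\end{lem*}

This is a variant of Lemmas 3.1 and 4.7 of \cite{Mu}. Its proof, which we give in full, combines the ideas of Powers and Suzuki. Our contribution lies in checking the hypothesis. In \cite{Mu}, the group is split as an HNN extension, reduced words are followed through conjugation by explicit elements for one special subgroup $K$, and a second averaging with further words is used to reach smaller subgroups. Here one argument handles the pointwise stabilizer $K$ of every sufficiently large finite set of vertices. If $K$ fixes a vertex $v$ of a half-tree $U$, then some element $r$ fixing $v$ carries the complement of $U$ into $U$. Since the stabilizer of $v$ is abelian, $r$ centralizes $K$, and such elements provide the $z_i$. For the same reason $r$ commutes with every other element fixing $v$, and this provides $D$.

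Conjugation by products of elements of vertex groups already appears in \cite{Mu}. Obtaining Powers' condition by shrinking half-trees is the method used for discrete groups in \cite{H-P}. Beyond elementary \Cs-algebra theory, we use only the standard facts on the Bass--Serre tree, averaging projections and the Plancherel weight recalled in Section 2.

\section{Preliminaries}

\subsection{Weights on \Cs-algebras}
A weight on a \Cs-algebra $A$ is an additive and positively homogeneous map $\psi\colon A^+\to[0,\infty]$. As in \cite{Mu}, all weights are non-zero, lower semi-continuous and densely defined. The last condition means that $\{y\in A\mid\psi(y^*y)<\infty\}$ is dense in $A$. Given a continuous one-parameter automorphism group $\sigma$ of $A$, we call $\psi$ a $\sigma$-KMS-weight if it is $\sigma$-invariant and
\[
\psi(y^*y)=\psi\bigl(\sigma_{i/2}(y)\sigma_{i/2}(y)^*\bigr)
\]
for every analytic $y\in A$. The next lemma is standard (cf.\ \cite{Ku}), and we include a proof for completeness.

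\begin{lem}\label{lem:weight}
Let $\psi$ be a $\sigma$-KMS-weight on $A$. If $u\in A$ is fixed by $\sigma$ and $\norm{u}\leq1$, then $\psi(u^*xu)\leq\psi(x)$ for all $x\in A^+$. If $p\in A$ is a projection fixed by $\sigma$, then $\psi(p)<\infty$.
\end{lem}

\begin{proof}
For analytic $y$, the KMS-condition for $yu$ and for $y$ gives
\[
\psi(u^*y^*yu)=\psi\bigl(\sigma_{i/2}(y)uu^*\sigma_{i/2}(y)^*\bigr)\leq\psi(y^*y).
\]
The set $\{y\in A\mid\psi(y^*y)\leq\psi(x)\}$ is closed, convex and $\sigma$-invariant, and it contains $x^{1/2}$. It therefore contains the analytic elements
\[
y_n:=\sqrt{n/\pi}\int_{\IR}e^{-nt^2}\sigma_t(x^{1/2})\,dt,
\]
which converge to $x^{1/2}$. Hence $\psi(u^*xu)\leq\liminf_n\psi(u^*y_n^*y_nu)\leq\psi(x)$.

For the second claim, choose $y$ with $\psi(y^*y)<\infty$ and $\norm{y^*y-p}\leq1/2$. Then $p\leq2py^*yp$, so $\psi(p)\leq2\psi(y^*y)$.
\end{proof}

\subsection{Reduced group \Cs-algebras}
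Let $G$ be a totally disconnected locally compact group with left Haar measure $\mu$, modular function $\Delta$ and left regular representation $\lambda$. The algebra $\rg(G)$ is the norm closure of $\lambda(C_c(G))$. The unitaries $\lambda_g$ are multipliers of $\rg(G)$, so conjugation by them preserves every closed ideal. See \cite[Section 2]{R1} for the background of this subsection.

\subsubsection{Averaging projections}
For a compact open subgroup $K$, the element $p_K:=\mu(K)^{-1}\lambda(\chi_K)$ is the projection onto the left $K$-invariant functions in $L^2(G)$. It commutes with $\lambda_z$ whenever $z$ normalizes $K$. As $K$ decreases through a neighborhood basis of $e$, the $p_K$ form an increasing approximate unit of $\rg(G)$.

Put $B_K:=p_K\rg(G)p_K$. A compact set meets only finitely many double cosets $KgK$, so the elements $p_K\lambda_gp_K$ span a dense subspace of $B_K$. The state
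\[
\omega_K(x):=\mu(K)^{-1}\langle x\chi_K,\chi_K\rangle\qquad(x\in B_K)
\]
vanishes on $p_K\lambda_gp_K$ for $g\notin K$, while $p_K\lambda_gp_K=p_K$ for $g\in K$. This state is faithful. Indeed, if $x\in B_K$ and $x\chi_K=0$, then $x\chi_{Kg}=0$ for all $g$, because $x$ commutes with right translations. The functions $\chi_{Kg}$ span a dense subspace of the range of $p_K$, so $x=0$.

\subsubsection{The Plancherel weight}
The modular flow is given by $\sigma^\varphi_t(\lambda(f))=\lambda(\Delta^{it}f)$ for $f\in C_c(G)$. The Plancherel weight $\varphi$ is a $\sigma^\varphi$-KMS-weight on $\rg(G)$ with $\varphi(p_K)=\mu(K)^{-1}$ (see \cite[Section 2.6]{R1} and \cite[Chapter VII]{Ta}). If $z$ normalizes $K$, then $\Delta=1$ on $zK$, so $\lambda_zp_K$ is a unitary of $B_K$ fixed by $\sigma^\varphi$.

\subsection{Graphs of groups}
We follow \cite[Chapter I, Section 5]{Se}. A graph of groups $(H,Y)$ consists of a non-empty connected graph $Y$, vertex groups $H_P$, edge groups $H_y=H_{\bar y}$ and monomorphisms $\iota_y\colon H_y\to H_{t(y)}$. Here $t(y)$ is the terminus of $y$ and $\bar y\neq y$ is the reversed edge. The graph $Y$ may have any cardinality.

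\subsubsection{The universal covering}
Fix a maximal subtree $T$ of $Y$. The fundamental group $\Gamma=\pi_1(H,Y,T)$ contains the groups $H_P$, together with elements $g_y$ such that $g_y\iota_y(H_y)g_y^{-1}=\iota_{\bar y}(H_y)$. It acts on a tree $X$, the universal covering or Bass--Serre tree, in the following way \cite[Chapter I, Section 5.3]{Se}. Every vertex of $X$ is a translate of a vertex $\tilde P$, with $P\in V(Y)$, whose stabilizer is $H_P$. The neighbors of $\tilde P$ form an $H_P$-set isomorphic to
\begin{equation}\label{eq:link}
\bigsqcup_{z\in E(Y),\ t(z)=P}H_P/\iota_z(H_z).
\end{equation}
We give $\Aut(X)$ the topology of pointwise convergence on vertices, and we write $\Gamma_v$, $G_v$ for the stabilizers of a vertex $v$ in groups $\Gamma$, $G$ acting on $X$.

\subsubsection{Half-trees}
A \emph{half-tree at} a vertex $v$ of a tree is the vertex set of a connected component obtained by deleting $v$. The half-trees at $v$ are pairwise disjoint and correspond to the neighbors of $v$. A half-tree $U$ is joined to its complement $U^c$ by exactly one edge, and an automorphism preserves $U$ if and only if it fixes both endpoints of that edge. We use two elementary facts.
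\begin{itemize}
\item[(T1)] If $U$ is a half-tree and $v\in U$, then one half-tree at $v$ contains $U^c$, and all the others are contained in $U$.
\item[(T2)] If an automorphism $g$ moves $v$, and a half-tree $W$ at $v$ contains neither $gv$ nor $g^{-1}v$, then $gW\cap W=\emptyset$.
\end{itemize}
The first holds because $U^c$ is connected and does not contain $v$. For the second, $gv\notin W$ implies that every vertex of $W$ is strictly closer to $v$ than to $gv$, while $v\notin gW$ implies that every vertex of $gW$ is strictly closer to $gv$ than to $v$.

\section{C$^*$-simplicity and Powers averaging over centralizers}

We say that a compact open subgroup $K$ of $G$ satisfies (P) if the following holds.
\begin{itemize}
\item[(P)] For every finite $F\subset G\setminus K$ and every $n\geq1$, there are a subset $D\subset G$ with $KD=D$ and elements $z_1,\dots,z_n$ of the centralizer of $K$ such that $FD\cap D=\emptyset$ and the sets $z_i(G\setminus D)$ are pairwise disjoint.
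\end{itemize}
The set $D$ is automatically clopen.

\begin{lem}\label{lem:criterion}
Let $G$ be a locally compact group with a neighborhood basis $\cK$ of $e$ consisting of compact open subgroups that satisfy {\rm(P)}. Then $G$ is \Cs-simple, and every $\sigma^\varphi$-KMS-weight on $\rg(G)$ is a positive multiple of $\varphi$.
\end{lem}

\begin{proof}
Let $K\in\cK$ and let $Z$ be its centralizer in $G$. We first show that
\begin{equation}\label{eq:average}
\omega_K(x)p_K\in\overline{\operatorname{conv}}\{\lambda_zx\lambda_z^*\mid z\in Z\}\qquad(x\in B_K).
\end{equation}
By density, we may assume that $y:=x-\omega_K(x)p_K$ is a linear combination of elements $p_K\lambda_gp_K$ with $g$ in a finite set $F\subset G\setminus K$. Given $n$, take $D$ and $z_1,\dots,z_n$ from (P). The projection $q$ onto $L^2(D)$ commutes with $p_K$, and $q\lambda_gq=0$ for $g\in F$. Thus $qyq=0$. Put
\[
y_i:=\lambda_{z_i}y\lambda_{z_i}^*,\qquad q_i:=\lambda_{z_i}(1-q)\lambda_{z_i}^*.
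\]
Then $y_i=q_iy_i+(1-q_i)y_iq_i$. The projections $q_i$ are pairwise orthogonal, so
\[
\Bigl\|\sum_{i=1}^nq_ib_i\Bigr\|^2=\Bigl\|\sum_{i=1}^nb_i^*q_ib_i\Bigr\|\leq n\max_i\norm{b_i}^2
\]
for any operators $b_i$. Using this with $b_i=y_i$ and with $b_i=y_i^*(1-q_i)$, we obtain
\[
\Bigl\|\frac1n\sum_{i=1}^n\lambda_{z_i}x\lambda_{z_i}^*-\omega_K(x)p_K\Bigr\|
=\Bigl\|\frac1n\sum_{i=1}^ny_i\Bigr\|\leq\frac{2\norm{y}}{\sqrt n}.
\]
This proves \eqref{eq:average}.

Now let $I$ be a closed ideal containing a positive element $a\neq0$. For all sufficiently small $K\in\cK$ we have $p_Kap_K\neq0$, hence $\omega_K(p_Kap_K)>0$, and hence $p_K\in I$ by \eqref{eq:average}. So $I$ contains an approximate unit, and $I=\rg(G)$.

Finally, let $\psi$ be a $\sigma^\varphi$-KMS-weight. By Lemma \ref{lem:weight}, $\psi(p_K)<\infty$, so $\psi$ defines a bounded positive functional on $B_K$. The same lemma, applied to the unitary $\lambda_zp_K$ of $B_K$ and to its inverse, shows that this functional is invariant under conjugation by $\lambda_z$ for $z\in Z$. By \eqref{eq:average}, it equals $\psi(p_K)\omega_K$. This also applies to $\varphi$, so $\psi=c_K\varphi$ on $B_K$ for a constant $c_K\geq0$. For $L\subset K$ in $\cK$ we have $p_K\in B_L$, so $c_L=c_K$. Thus $c:=c_K$ is independent of $K$. For positive $x\in\rg(G)$, lower semi-continuity and the inequality $\psi(p_Kxp_K)\leq\psi(x)$ give $\psi(x)=\lim_K\psi(p_Kxp_K)$, and likewise for $\varphi$. As $\psi\neq0$, we conclude that $c>0$ and $\psi=c\varphi$.
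\end{proof}

\section{Generalized Baumslag--Solitar groups and their completions}

\begin{defn}
A \emph{generalized Baumslag--Solitar group} is the fundamental group $\Gamma=\pi_1(H,Y,T)$ of a graph of infinite cyclic groups. Its \emph{completion} is the closure of its image in $\Aut(X)$, where $X$ is the Bass--Serre tree.
\end{defn}

Non-trivial subgroups of $\IZ$ have finite index. By \eqref{eq:link}, the stabilizers in $\Gamma$ of adjacent vertices are therefore commensurable, and so are the stabilizers of any two vertices. In particular, for $y\in E(Y)$ the index
\[
\kappa_y:=[\iota_y(H_y):\iota_y(H_y)\cap\iota_{\bar y}(H_y)],
\]
taken inside $\Gamma$, is finite. It is the number denoted by $\kappa_y$ in \cite[Section 4]{Mu}, where an explicit formula for it is given.

\begin{thm}[{Mukohara \cite[Theorem 4.3]{Mu}}]\label{thm:main}
Let $(H,Y)$ be a graph of groups and $T$ a maximal subtree of $Y$. Assume that
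\begin{itemize}
\item[(a)] $Y$ is not a tree;
\item[(b)] all vertex groups and edge groups are isomorphic to $\IZ$;
\item[(c)] $\kappa_y\neq\kappa_{\bar y}$ for some $y\in E(Y)\setminus E(T)$;
\item[(d)] $\iota_z(H_z)\neq H_{t(z)}$ for all $z\in E(Y)$.
\end{itemize}
Then the completion $G$ of $\Gamma=\pi_1(H,Y,T)$ is a non-discrete locally compact \Cs-simple group. Up to a scalar multiple, $\rg(G)$ has exactly one KMS-weight for the modular flow.
\end{thm}

We begin by translating the assumptions into properties of the action on $X$.

\begin{lem}\label{lem:completion}
The group $G$ is locally compact and non-discrete, and the following hold.
\begin{itemize}
\item[(A1)] Every vertex stabilizer $G_v$ is compact, open and abelian.
\item[(A2)] The group $G_v$ fixes no neighbor of $v$.
\item[(A3)] Some vertex $v_0$ of $X$ has at least four neighbors.
\end{itemize}
\end{lem}

\begin{proof}
The subgroup $G_v$ is open and closed in $G$, so it is the closure of the image of $\Gamma_v\cong\IZ$. In particular it is abelian. By commensurability, all orbits of $\Gamma_v$ on vertices are finite. Hence $G_v$ is a closed subgroup of a product of finite symmetric groups. This proves (A1) and local compactness.

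Property (A2) follows from \eqref{eq:link} and (d). By (a), the graph $Y$ contains a circuit, possibly a loop. A vertex $P$ on it is the terminus of two distinct edges, and by (d) each of them contributes at least two points to \eqref{eq:link}. This proves (A3).

Let $N$ be the kernel of the action of $\Gamma$ on $X$, and take $y$ as in (c). By \eqref{eq:link}, $N$ is contained in both $C:=\iota_y(H_y)$ and $C':=\iota_{\bar y}(H_y)$. Conjugation by $g_y$ maps $C$ onto $C'$ and preserves $N$, so
\[
\kappa_y\,[C\cap C':N]=[C:N]=[C':N]=\kappa_{\bar y}\,[C\cap C':N].
\]
If $N$ were non-trivial, these indices would be finite, contradicting (c). Hence $\Gamma$ acts faithfully. The compact group $G_v$ is thus infinite, and $G$ is not discrete.
\end{proof}

From now on we use only (A1)--(A3). Let $S$ be a finite set of vertices containing $v_0$ and four of its neighbors. Let $K$ be the pointwise stabilizer of $S$ in $G$, let $Z$ be the centralizer of $K$ in $G$, and put $O:=Zv_0$. Since $Z$ permutes the vertices fixed by $K$, each $v\in O$ is fixed by $K$, and at least four half-trees at $v$ are $K$-invariant. By (A1), we have $G_v\subset Z$ for every vertex $v$ fixed by $K$.

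\begin{lem}\label{lem:flip}
Let $U$ be a $K$-invariant half-tree.
\begin{itemize}
\item[(1)] There is $r\in Z$ with $rU^c\subset U$. It can be chosen to fix any given $K$-fixed vertex $v\in U$.
\item[(2)] The set $O\cap U$ is non-empty, and every $g\in G$ fixing it pointwise lies in $K$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The group $K$ fixes the edge joining $U$ to $U^c$, so it fixes some vertex of $U$. Let $v$ be any such vertex, and let $W$ be the half-tree at $v$ containing $U^c$. By (A2), there is $r\in G_v\subset Z$ with $rW\neq W$. Then $rU^c\subset rW\subset U$ by (T1).

(2) With $r$ as in (1), one of $v_0$ and $rv_0$ lies in $U$. So there is a vertex $v\in O\cap U$, and we now choose $r$ in (1) to fix $v$. Suppose that $g$ fixes $O\cap U$ pointwise. Then $g$ and $r$ both lie in the abelian group $G_v$. For $w\in O\setminus U$ we have $rw\in O\cap U$, so
\[
gw=r^{-1}grw=r^{-1}rw=w.
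\]
Thus $g$ fixes all of $O$, and in particular $v_0$. For $s\in S\setminus\{v_0\}$, use (A2) to choose $h\in G_s\subset Z$ moving the first edge of the geodesic from $s$ to $v_0$. Then $s$ lies on the geodesic between the vertices $v_0$ and $hv_0$ of $O$, so $gs=s$. Hence $g\in K$.
\end{proof}

\begin{lem}\label{lem:powers}
The subgroup $K$ satisfies {\rm(P)}.
\end{lem}

\begin{proof}
Let $U$ be a $K$-invariant half-tree and let $g\in G\setminus K$. By Lemma \ref{lem:flip}(2), $g$ moves some vertex $v\in O\cap U$. Consider four $K$-invariant half-trees at $v$. By (T1), at most one is not contained in $U$. At most one contains $gv$, and at most one contains $g^{-1}v$. By (T2), a remaining one is a $K$-invariant half-tree $W\subset U$ with $gW\cap W=\emptyset$.

Now let $F\subset G\setminus K$ be finite and let $n\geq1$. Start with a $K$-invariant half-tree at $v_0$, and shrink it in this way once for each element of $F$. We obtain a $K$-invariant half-tree $U$ with
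\[
gU\cap U=\emptyset\qquad(g\in F).
\]
Every $K$-invariant half-tree contains a vertex of $O$, so by (T1) it contains three pairwise disjoint $K$-invariant half-trees. Repeating this, we find pairwise disjoint $K$-invariant half-trees $W_1,\dots,W_n\subset U$. Lemma \ref{lem:flip}(1) gives $z_i\in Z$ with
\[
z_iU^c\subset z_iW_i^c\subset W_i,
\]
so the sets $z_iU^c$ are pairwise disjoint. Therefore $D:=\{h\in G\mid hv_0\in U\}$ and $z_1,\dots,z_n$ have the properties required in (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:completion}, $G$ is locally compact and non-discrete. As $S$ varies, the compact open subgroups $K$ form a neighborhood basis of $e$, by the definition of the topology. They satisfy (P) by Lemma \ref{lem:powers}, so Lemma \ref{lem:criterion} gives the remaining assertions.
\end{proof}

\begin{rem}
The proof shows that every closed subgroup of the automorphism group of a tree satisfying (A1)--(A3) is \Cs-simple and has a unique $\sigma^\varphi$-KMS-weight up to a scalar multiple. Condition (c) was needed only for non-discreteness. Moreover, our verification of (A1)--(A3) used (b) only to know that the vertex groups are abelian and that the edge groups have finite index in them. Both conclusions therefore hold for the closure in $\Aut(X)$ of the image of $\pi_1(H,Y,T)$ whenever $Y$ is not a tree, the vertex groups are abelian, and $1<[H_{t(z)}:\iota_z(H_z)]<\infty$ for all edges $z$. For example, one may take all vertex and edge groups to be $\IZ^d$, with proper inclusions.
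\end{rem}

\end{document}
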